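# Optimal-order bounds for fields of definition over the field of moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a subvariety, a cycle or a dynamical system on $\mathbb P^N$, over the algebraic closure of a perfect field. We prove that it has a field of definition of degree at most $4^N$ over its field of moduli, and that the gcd of the degrees of its fields of definition divides $(N+1)!$. Over $\overline{\mathbb Q}$, degree $\exp(O(\sqrt{N\log N}))$ suffices. The integer $(N+1)!$ is best possible, and the two size bounds are best possible up to the constant in the exponent. The optimal size bounds for $\mathbb P^2$ and $\mathbb P^3$ are $3$ and $8$. We obtain similar upper bounds for arbitrary varieties with a smooth marked point, and a general divisibility bound in terms of the Euler characteristic.

## 1. Introduction

Let $k$ be a perfect field. Let $z$ be a $\bar k$-point of a $k$-variety with an action of $\mathrm{GL}_n$, for example an endomorphism, a hypersurface or a cycle of $\mathbb P^{n-1}$. The *field of moduli* $K$ of $z$ is the field of definition of its orbit $X$. Thus $X$ is a homogeneous space of $\mathrm{GL}_n$ over $K$. A finite extension $L/K$ is a *field of definition* if $X(L)\neq\emptyset$. We write $\delta$ for the minimum, and $\operatorname{ind}$ for the gcd, of the degrees $[L:K]$ of the fields of definition. The problem is to determine how large they can be.

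### Previous results

For divisors on $\mathbb P^1$, descent to the field of moduli was analysed by Marinatto [Mn] and Bresciani [B1]. Hidalgo [H] proved $\delta\le2$ for endomorphisms of $\mathbb P^1$. Doyle and Silverman [DS] bounded $\delta$ for endomorphisms of $\mathbb P^N$ over number fields and their completions, in terms of $N$ and the degree of the map. They asked for a bound depending only on $N$.

Bresciani [B2] proved that such a bound exists in characteristic $0$, for all structures on $\mathbb P^N$ with finite automorphism group. Let $C_N$ be the optimal one. He estimates that his proof gives something like a tower of three exponentials in $(N+1)!$, and says that a reasonable estimate requires a different strategy. He also notes that $C_1=2$ and that $C_2$ is $3$ or $4$.

Dèbes and Emsalem [DE] proved that pointed curves descend to their field of moduli. Bresciani and Vistoli [BV] extended this to pointed $n$-dimensional varieties whose automorphism group has order prime to $n!$. Bresciani and Yang [BY] classified the representations of dimension at most $3$ that force descent.

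### New results

**Theorem A.** *Let $X$ be a homogeneous space of $\mathrm{GL}_n$ over a perfect field $K$, with arbitrary stabilizers.*

1. *$\operatorname{ind}(X)$ divides $n!$.*
2. *$\delta(X)\le 4^n/(2n+2)$. For $n=2,3,4$ one has $\delta(X)\le 2,3,8$ respectively.*
3. *If $K$ is a number field, then $\delta(X)\le\exp(C\sqrt{n\log n})$, where $C$ is an absolute constant.*

Bounds on the index do not formally bound $\delta$: a homogeneous space of index $1$ need not have a rational point [F].

**Theorem B.** *Let $n\ge2$. In characteristic $0$, each of the following occurs for an endomorphism of $\mathbb P^{n-1}$, and also for a smooth hypersurface in $\mathbb P^{n-1}$, with finite automorphism group.*

1. *The index is divisible by $\ell^{v_\ell(n!)}$, for any prescribed prime $\ell$. For $\ell=2$ this gives $\delta\ge 2^n/(n+1)$.*
2. *The field of moduli is $\mathbb Q$, and $\delta$ is at least the maximal order $g(n)$ of an element of $S_n$.*

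Landau proved that $\log g(n)\sim\sqrt{n\log n}$. Let $C_N^{\mathrm{nf}}$ be the analogue of $C_N$ over number fields. Theorems A and B give

$$C_2=3,\qquad C_3=8,\qquad \frac{2^{N+1}}{N+2}\le C_N\le 4^N,\qquad \log C_N^{\mathrm{nf}}\asymp\sqrt{N\log N}.$$

Moreover, the least common multiple of all indices on $\mathbb P^N$ is exactly $(N+1)!$. These statements remain true if one considers only endomorphisms, as in [DS]. We do not determine $C_N$ exactly for $N\geq4$.

The method is not confined to projective space.

**Theorem C.** *Let $Y$ be an integral quasi-projective variety of dimension $n\geq1$ over $\bar k$. Let $\xi$ be an additional structure on $Y$ satisfying Galois descent, such as a polarization, subvarieties or morphisms. Assume that $\operatorname{Aut}(Y,\xi)$ is a finite subgroup of $\operatorname{Aut}(Y)$. Define $\delta$ and $\operatorname{ind}$ using the fields over which $(Y,\xi)$ has a model.*

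1. *If $\xi$ includes a smooth marked point, all the bounds of Theorem A hold for $(Y,\xi)$.*
2. *If $Y$ is smooth and $\operatorname{char}k=0$, then $\operatorname{ind}(Y,\xi)$ divides $n!\,\chi_{\mathrm{top}}(Y)$.*

For example, every polarized abelian variety of dimension $n$ over $\overline{\mathbb Q}$ has a model over an extension of its field of moduli of degree at most $\exp(C\sqrt{n\log n})$.

The proofs do not use Jordan's theorem, on which [B2] rests. Following Springer [S], we reduce to a finite nilpotent group of automorphisms. We then induct along systems of imprimitivity. The main obstacle is a large alternating group permuting the blocks, which Lemma 3.3 handles. Parts (2) and (3) of Theorem A use published consequences of the classification of finite simple groups, stated where they are needed. Standard facts on Galois cohomology can be found in [NSW].

## 2. Semilinear data and the index

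All fields are perfect, and $\Gamma=\Gamma_K=\operatorname{Gal}(\bar K/K)$.

A **datum** of rank $n$ over $K$ consists of

- an extension of profinite groups $1\to G\to\Pi\to\Gamma\to1$ with $G$ finite, and
- an $n$-dimensional $\bar K$-vector space $V$ with a semilinear action of $\Pi$, with open stabilizers, such that $G$ acts faithfully.

We call $G$ the *kernel*. In the language of [BV, BY], a datum is a finite étale gerbe with a faithful vector bundle.

An open subgroup $\Sigma\subset\Pi$ is a datum over the fixed field of its image in $\Gamma$. The degree of this field over $K$ is $\deg\Sigma=[\Pi:\Sigma G]$, which divides $[\Pi:\Sigma]$. Degrees multiply in towers. We call $\Sigma$ a **splitting** if $\Sigma\cap G=1$, and a **supplement** if $\deg\Sigma=1$. Let $\delta(\Pi)$ and $\operatorname{ind}(\Pi)$ be the minimum and the gcd of the degrees of the splittings.

**Lemma 2.1** (Springer). *For every homogeneous space $X$ of $\mathrm{GL}_n$ over $K$, there is a datum of rank $n$ such that $X(L)\ne\emptyset$ whenever the datum has a splitting with image $\Gamma_L$.*

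*Proof.* Give $\mathrm{GL}_n(\bar K)$ the discrete topology and fix $x\in X(\bar K)$. Consider the open subgroups $E\subset \mathrm{GL}_n(\bar K)\rtimes\Gamma$ that fix $x$ and surject onto $\Gamma$ with Zariski closed kernel $H$. The stabilizer of $x$ is one of them. Choose $E$ with $\dim H$ minimal.

The normalizer in $E$ of a Borel subgroup of $H^0$ still surjects onto $\Gamma$, by conjugacy of Borel subgroups. So $H^0$ is solvable. Suppose $H^0\neq1$, and put $D=[H^0,H^0]$. Then $E/D$ is an extension of the profinite group $E/H^0$ by the discrete module $H^0/D$. Modulo torsion, this module is uniquely divisible. The extension class therefore comes from the torsion submodule, and hence from a finite submodule. The resulting subextension gives a group $E$ whose kernel has dimension $\dim D<\dim H$, a contradiction.

Thus $H$ is finite, and $E$ acting on $\bar K^n$ is a datum. A splitting over $L$ is a cocycle $(g_\sigma)$ with $g_\sigma\sigma(x)=x$. By Hilbert 90, $g_\sigma=h^{-1}\sigma(h)$ for some $h$. Then $hx\in X(L)$. ∎

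It therefore suffices to prove Theorem A for data.

Call a datum **minimal** if it has no proper supplement. Every datum has a minimal supplement, because $G$ is finite. By considering stabilizers we get:

$(*)$ *If a minimal $\Pi$ acts continuously on a finite set on which $G$ is transitive, then the set has one element.*

Let $B$ be an abelian quotient of $G$ by a subgroup normal in $\Pi$. Write $c_B\in H^2(K,B)$ for the class of the induced extension of $\Gamma$ by $B$. It vanishes over $L$ exactly when some open subgroup with image $\Gamma_L$ has kernel $\ker(G\to B)$.

**Lemma 2.2.** *If $\Pi$ is minimal, then $G$ is nilpotent, its order is invertible in $K$, and every prime dividing $|G|$ divides $\operatorname{ind}(\Pi)$.*

*Proof.* By the Frattini argument, the normalizer of a Sylow subgroup of $G$ is a supplement. So all Sylow subgroups $G_\ell$ are normal. If $G_\ell\ne1$, put $B=G_\ell^{\rm ab}$. Minimality gives $c_B\neq0$. Hence $\ell\ne\operatorname{char}K$, since a field of characteristic $\ell$ has $\ell$-cohomological dimension at most $1$. By restriction and corestriction, $\ell$ divides the degree of every splitting. ∎

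This proof does not use $V$. In particular, an extension of $\Gamma$ by a finite $p$-group splits when $p=\operatorname{char}K$.

**Lemma 2.3.** *If $G$ consists of scalars, there is a splitting of degree dividing $n$. In particular, data of rank $1$ split over $K$.*

*Proof.* The case $n=1$ is known [BY], and is proved as follows. We have $G=\mu_e$, so $\Gamma$ acts on $V^{\otimes e}$. By Hilbert 90 it fixes a nonzero vector $v^{\otimes e}$. Then $\Pi v=Gv$, so the stabilizer of $v$ is a splitting of degree $1$.

In general, $\mathbb P(V)$ descends to a Severi–Brauer variety. It has a point of degree dividing $n$. Apply the rank $1$ case to the stabilizer of the corresponding line. ∎

**Splitting a subspace.** Let $U\subset V$ be $\Pi$-stable, and let $G_U$ be the subgroup of $G$ acting trivially on $U$. Then $(\Pi/G_U,U)$ is a datum. To *split $U$* means to replace $\Pi$ by the preimage of a splitting of this datum. This replaces $G$ by $G_U$. If $V$ is a direct sum of stable subspaces, splitting them one after another produces a splitting of $\Pi$, and the degrees multiply.

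**Frames.** A *frame* is a set of $n$ independent lines in $V$. Suppose that $\Pi$ permutes a frame. Let $T$ be the diagonal torus and $A=G\cap T$. The character lattice $M$ of $T/A$ has finite index in the permutation lattice $\mathbb Z^n$.

Choose $v\in V$ with all coordinates nonzero, and write $\pi v=t_\pi v$ with $t_\pi\in T$. Then $t$ is a cocycle whose restriction to $A$ is the identity. It gives a class

$$\eta\in H^1(\Pi/A,\operatorname{Hom}(M,\bar K^*)). \tag{1}$$

Up to sign, the coboundary of $\eta$ is the class of the extension $\Pi$ in $H^2(\Pi/A,A)$. If $G=A$, then $\Pi$ splits over every field that kills $\eta$. The lattice $M$ is also used in [BY].

**Lemma 2.4.** *Let $\ell\neq\operatorname{char}K$ be prime. There is an open subgroup $\Pi'$ of index prime to $\ell$ whose kernel is an $\ell$-group and which permutes a frame through an $\ell$-subgroup of $S_n$.*

*Proof.* We first show, by induction on $n$, that a datum which is a pro-$\ell$ group permutes a frame.

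If $G$ is scalar, $\operatorname{End}(V)$ descends to a central simple algebra, and a maximal étale subalgebra gives a stable frame. Otherwise let $Z\subset G$ be the subgroup of scalars. The nontrivial normal subgroup $G/Z$ of $\Pi/Z$ contains a central subgroup of order $\ell$. Its preimage is abelian, normal and nonscalar, so $\Pi$ permutes its eigenspaces. For one eigenspace in each orbit, apply induction to its stabilizer. Then transport the resulting frames to the other eigenspaces.

For general $\Pi$, apply this to a Sylow pro-$\ell$ subgroup $P$. Take $\Pi'=P\Pi_1$, where $\Pi_1$ is a sufficiently small open normal subgroup. ∎

**Proof of Theorem A(1).** Let $\ell\ne\operatorname{char}K$. Pass to $\Pi'$, then to the subgroup stabilizing each line of the frame, and split the lines. The resulting degree has $\ell$-adic valuation at most $v_\ell(n!)$. For $\ell=\operatorname{char}K$, the subgroup $P\Pi_1$ has an $\ell$-group as kernel, so it splits over its own base field. This gives a splitting of degree prime to $\ell$. ∎

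In particular, **the kernel of a minimal datum of rank $n$ involves only primes $\le n$.**

## 3. The structure of minimal data

**Proposition 3.1.** *A minimal datum of rank $n$ satisfies one of the following.*

- **(a)** *$G$ is scalar.*
- **(b)** *$V$ is the direct sum of two nonzero $\Pi$-stable subspaces.*
- **(c)** *$V=V_1\oplus\dots\oplus V_m$ with $m\ge2$ and $\dim V_i=d$. The group $G$ stabilizes each $V_i$, and $\Pi$ permutes them through a primitive group $H\subset S_m$.*
- **(d)** *$4\mid n$ and $n\ge8$. An open subgroup of degree less than $n^2$ stabilizes both summands of a decomposition $V=V_+\oplus V_-$ with $\dim V_\pm=n/2$. Every element of $G$ that is trivial on $V_+$ is scalar on $V_-$.*

*Proof.* Suppose that $\Pi$ permutes the summands of a nontrivial direct sum decomposition. If the action is intransitive, we have (b). If it is transitive, group the summands so that it becomes primitive. The normal subgroup $G$ then permutes them either trivially or transitively, and $(*)$ gives (c).

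Assume now that there is no such decomposition and that $G$ is not scalar. By considering eigenspaces, every abelian subgroup of $G$ that is normal in $\Pi$ is scalar.

Let $Z$ be the group of scalars in $G$. Let $A=E/Z$ be a minimal nontrivial $\Pi$-stable subgroup of the centre of $G/Z$. It is an elementary abelian $\ell$-group. The centre of $E$ is $Z$, so commutators give a nondegenerate alternating pairing $A\times A\to\mu_\ell$. Hence $|A|=q^2$ for a power $q$ of $\ell$. All irreducible constituents of $V|_E$ have dimension $q$, so $q\mid n$. We exclude three cases.

*Case 1: $\ell$ is odd.* The set $\Omega=\{x\in\bar K^*E:x^\ell=1\}$ is a Heisenberg group of exponent $\ell$, with $\Omega/\mu_\ell=A$. Consider its automorphisms that are trivial on $\mu_\ell$ and induce $-1$ on $A$. They form a torsor under $\operatorname{Inn}(\Omega)=A$. The group $\Pi$ acts on this set by conjugation, and $a\in A$ acts as translation by $2a$. Thus $G$ is transitive on it, contradicting $(*)$.

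*Case 2: $q=2$.* Each of the three nonzero classes of $A$ has two representatives $\pm x\in\bar K^*E$ with $x^2=1$. There are four ways to choose one representative of each class, up to simultaneous change of sign. The group $\Pi$ permutes these choices. Conjugation by a nonzero class changes the other two signs, so $G$ is transitive. This contradicts $(*)$.

*Case 3: $q=n=4$.* Every element of $G$ commutes with $E$ up to scalars. By nondegeneracy of the pairing, $G=E\,C_G(E)$, and so $G=E$ by Schur's lemma. Up to scalars, $G$ is therefore the image of $Q_8\times Q_8$ acting on $\bar K^2\otimes\bar K^2$.

We use Klein's line geometry. As a representation of $Q_8\times Q_8$,

$$\Lambda^2V=\operatorname{Sym}^2(\bar K^2)\oplus\operatorname{Sym}^2(\bar K^2)$$

is a sum of six lines with distinct quadratic characters. In suitable coordinates along these lines, the Plücker quadric is $\sum x_i^2=0$. The group $A$ acts on $\mathbb P^5$ as the group of all even sign changes modulo $\pm1$. The group $\Pi$ permutes the six lines through an action of $\Gamma$, and it preserves the quadric. So an element above $\sigma\in\Gamma$ acts on $\mathbb P^5$ as $\sigma$ followed by a signed permutation.

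The field $K$ is infinite, since $H^2(K,G^{\rm ab})\ne0$. We can therefore choose distinct $\theta_1,\dots,\theta_6\in\bar K$ with $\sigma(\theta_i)=\theta_{\sigma(i)}$ for all $\sigma$. Choose $a_i$ with $a_i^{-2}=\prod_{j\ne i}(\theta_i-\theta_j)$, and put

$$P=\{(a_ih(\theta_i))_i : h\in\bar K[t],\ \deg h\le2\}.$$

Lagrange interpolation gives $\sum a_i^2h(\theta_i)^2=0$. So $P$ defines a plane on the quadric.

Every element of $\Pi$ carries $P$ to $\epsilon P$ for some sign change $\epsilon$. Since $\Pi$ acts on $\mathbb P(V)$, it preserves each of the two families of planes on the quadric. Odd sign changes exchange the families. Thus $\epsilon$ is even, and $G$ is transitive on the $\Pi$-orbit of $P$. By $(*)$, some nonscalar sign change $\epsilon$ preserves $P$. Then $(a_i)\pm\epsilon(a_i)$ are nonzero vectors of $P$, and one of them has at least three zero coordinates. This is impossible because $\deg h\le2$.

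We conclude that $\ell=2$, $4\mid n$ and $n\geq8$. Choose $x\in E\setminus Z$, and let $V_\pm$ be its two eigenspaces. Some $y\in E$ anticommutes with $x$ and exchanges them. The stabilizer in $\Pi$ of the class $xZ$ contains $G$, has index less than $q^2\le n^2$, and permutes $V_\pm$. Since $y\in G$, the subgroup of this stabilizer that preserves $V_+$ has the same degree. Finally, any $g\in G$ commutes with $y$ up to a scalar. If $g$ is trivial on $V_+$, it is therefore scalar on $V_-=yV_+$. This is (d). ∎

In case (c), stabilizing all the blocks may cost degree $m!$. The next two lemmas avoid this.

**Lemma 3.2.** *Suppose that $\Pi$ permutes the summands of $V=\bigoplus V_i$, and that $G=\prod G_i$ with $G_i\subset\mathrm{GL}(V_i)$. Let $\Pi_i$ be the datum on $V_i$ induced by the stabilizer of $V_i$. Choose an open subgroup $\Sigma_i\subset\Pi_i$ for one $i$ in each orbit, and define the other $\Sigma_i$ by conjugation. Then there is an open $\Sigma\subset\Pi$ with*

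$$\deg\Sigma\le\prod_i\deg\Sigma_i,\qquad |\Sigma\cap G|=\prod_i|\Sigma_i\cap G_i|.$$

*Here $\deg\Sigma_i$ is computed over the base field of $\Pi_i$.*

*Proof.* For the orbit representatives, induce the sets $\Pi_i/\Sigma_i$ to $\Pi$. This gives a finite $\Pi$-set mapping to the set of indices. On its fibre $O_i$, the group $G$ acts through $G_i$, with $\deg\Sigma_i$ orbits and with stabilizers in $G_i$ of order $|\Sigma_i\cap G_i|$.

The group $\Pi$ acts on $\prod O_i$, and $G=\prod G_i$ has $\prod\deg\Sigma_i$ orbits on it. Let $\Sigma$ be the stabilizer of a point. Its degree is the number of $G$-orbits in the $\Pi$-orbit of that point. ∎

We use **Itô's theorem** [I]: *if $p>d+1$, a finite solvable subgroup of $\mathrm{GL}_d(\mathbb C)$ has a normal abelian Sylow $p$-subgroup.*

**Lemma 3.3.** *In case (c), suppose that $H\supset A_m$ and $m\ge5$. Let $p$ be a prime with $d+1<p<m$. Let $G^0\subset G$ be the subgroup acting trivially on $V_1,\dots,V_{p-1}$. Then the image of $G^0$ in $\prod_{i>p}\mathrm{GL}(V_i)$ is the direct product of its projections.*

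*Proof.* Write $g_j$ for the restriction of $g\in G$ to $V_j$. We claim that every $p$-cycle $\gamma$ has a lift $\tau\in\Pi$ such that

$$(\tau g\tau^{-1})_j=g_j\quad\text{for all }g\in G\text{ and all }j\text{ fixed by }\gamma. \tag{2}$$

Since $p$ is odd and $A_m$ is perfect, $\gamma$ has a lift $\tau$ acting trivially on all roots of unity. Replace $\tau$ by a suitable power, with exponent $\equiv1\pmod p$, so that it induces an automorphism of $G$ of $p$-power order.

Let $j$ be fixed by $\gamma$, and let $G_j$ be the image of $G$ in $\mathrm{GL}(V_j)$. The automorphism $\alpha$ of $G_j$ induced by $\tau$ preserves eigenvalues and has some order $p^s$. Since $|G_j|$ is invertible in $K$, we can lift the representation to characteristic $0$ and regard $G_j$ as a subgroup of $\mathrm{GL}_d(\mathbb C)$. As $\alpha$ preserves the character, it is conjugation by a matrix $x$.

The matrix $x^{p^s}$ centralizes $G_j$, and it has a $p^s$-th root that is a polynomial in $x^{p^s}$. Dividing $x$ by this root, we may assume $x^{p^s}=1$. Now $\langle G_j,x\rangle$ is finite and solvable, so its Sylow $p$-subgroup is normal and abelian. This subgroup contains $x$ and the $p$-part of the nilpotent group $G_j$. It also commutes with the prime-to-$p$ part of $G_j$, which is normal. Hence $\alpha=1$, which proves (2).

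Let $g\in G^0$ and $i>p$. Take such a lift $\tau$ of the cycle $(1\ 2\ \cdots\ p-1\ \ i)$. Then $h=g(\tau g\tau^{-1})^{-1}$ is trivial outside $V_1$ and $V_i$, and $h_i=g_i$. Conjugate $h$ by such a lift of a $p$-cycle on $\{1,\dots,p\}$ sending $1$ to $p$. We obtain an element of $G^0$ that is trivial outside $V_p$ and $V_i$ and equals $g_i$ on $V_i$. ∎

**The alternating procedure.** By Bertrand's postulate, choose a prime $p$ with $d+1<p\le2d+1$. If $H\supset A_m$, $m\geq5$ and $m>p$, we split $\Pi$ in four steps.

1. Pass to the subgroup stabilizing each of $V_1,\dots,V_p$. Its degree divides $m(m-1)\cdots(m-p+1)$.
2. Split $V_1,\dots,V_{p-1}$. The kernel becomes $G^0$.
3. Split $\bigoplus_{i>p}V_i$. By Lemma 3.3, Lemma 3.2 applies to the datum on this subspace.
4. Split $V_p$.

## 4. Proof of Theorem A(2)

Let $f(n)$ be the supremum of $\delta(\Pi)$ over all data of rank $n$ over all perfect fields. We have $f(1)=1$, and it suffices to consider minimal data. The four cases of Proposition 3.1 give, respectively,

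$$\delta\le n,\qquad \delta\le f(a)f(n-a),\qquad \delta\le|H|\,f(d)^m,\qquad \delta\le n^2\cdot f(n/2)\cdot \tfrac n2. \tag{3}$$

In the second case $0<a<n$. In the last case we split $V_+$ first and then apply Lemma 2.3 to $V_-$.

**Ranks $2$, $3$ and $4$.** The bounds $2,3,8$ follow successively from (3), except in case (c) with $d=1$ and $m\in\{3,4\}$. There $H$ is $A_m$ or $S_m$ and $G$ is diagonal, so we must kill the class $\eta\in H^1(K,T/G)$ of (1).

Put $\ell=m-1$. The group $H$ has a regular normal subgroup, whose order $m$ is prime to $\ell$. Averaging over it splits $M\otimes\mathbb Z_{(\ell)}$ into an invariant part and a sum-zero part. The sum-zero representation of $H$ is irreducible modulo $\ell$, so its stable $\mathbb Z_{(\ell)}$-lattices are all homothetic. Hence $M\otimes\mathbb Z_{(\ell)}\cong\mathbb Z_{(\ell)}^m$.

It follows that multiplication by some integer prime to $\ell$ on $T/G$ factors through $T$. Since $H^1(K,T)=0$, the order of $\eta$ is prime to $\ell$. Over the field corresponding to a Sylow $\ell$-subgroup of $H$, the torus $T/G$ is split by an extension of degree $\ell$. So $\eta$ vanishes over that field. Its degree is $3$ if $m=3$, and at most $8$ if $m=4$.

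**General rank.** Put $\Phi(n)=4^n/(2n+2)$. We prove $f(n)\le\Phi(n)$ by induction. We have

$$n\le\Phi(n),\qquad\Phi(a)\Phi(b)\le\Phi(a+b),\qquad\Phi(m)\Phi(d)^m\le\Phi(md).$$

For $m\ge2$, the last inequality follows from $\frac{md+1}{m+1}\le d\le\left(\frac{d+1}2\right)^m$. The first two inequalities settle cases (a) and (b).

In case (d) with $n=8$, the bound (3) is at most $64\cdot8\cdot4<\Phi(8)$. For $n\ge12$, use $n^3/2\le2^{n-1}\le\Phi(n)/\Phi(n/2)$.

In case (c) we are done if $|H|\le\Phi(m)$. This holds for $m\le4$. It also holds whenever $H\not\supset A_m$, by the following two bounds for such primitive groups.

- For $5\le m\le11$, Bochert's bound $|H|\le m!/\lfloor\frac{m+1}2\rfloor!$ [DM, §3.3] gives $20$, $120$, $210$, $1680$, $3024$, $30240$, $55440$. Each is less than the corresponding $\Phi(m)$.
- For $m\ge12$, Maróti's bound [M] gives $|H|<3^m\le\Phi(m)$.

There remains the case $H\supset A_m$ with $m\ge5$. Put $x=2d+2$. Let $c_m$ be the product of the largest $\min(m,x-1)$ integers in $\{1,\dots,m\}$. Then

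$$\delta\le c_m\,\Phi(d)^m.$$

This follows from the alternating procedure if $m>p$, and from (3) if $m\le p$.

If $d=1$, then $c_m=m(m-1)(m-2)\le\Phi(m)$ and we are done. Let $d\ge2$, so that $x\ge6$. Since

$$\frac{\Phi(md)}{\Phi(d)^m}=\frac{x^m}{2md+2}\ge \frac{x^{m-1}}m,$$

it suffices to prove $mc_m\le x^{m-1}$. Write $mc_m=\prod_{j=2}^mu_j$ with $u_j=\frac{jc_j}{(j-1)c_{j-1}}$. For $j\le x$ we have $u_j=j^2/(j-1)$. For $j>x$ we have $u_j\le\frac76\cdot\frac{x+1}2\le x$. Consequently

$$u_2\le\tfrac23x,\qquad u_{x-1}\le\tfrac{25}{24}x,\qquad u_x\le\tfrac65x,$$

and all other $u_j$ are at most $x$. As $\frac23\cdot\frac{25}{24}\cdot\frac65<1$, the proof is complete. ∎

## 5. Proof of Theorem A(3)

We show that over a number field each prime costs little, and then that few primes occur.

For a prime $\ell\le n$, put $k=k_\ell=\lfloor\log_\ell n\rfloor$. An $\ell$-subgroup of $S_n$ has a normal series of length $k$ with elementary abelian quotients, because the Sylow subgroups are products of iterated wreath products. In particular, its exponent divides $\ell^k$.

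### 5.1. The cost of one prime

**Lemma 5.1.** *Let $W\subset S_n$ be an $\ell$-group, and let $M\subset\mathbb Z^n$ be a $W$-stable lattice of finite index. There is an integer $e>0$ with $v_\ell(e)\le4k^2+6k+1$ such that multiplication by $e$ on $M$ factors through a permutation $W$-lattice.*

*Proof.* Put $a=k(2k+2)$. We first prove the following.

*Claim.* For every subgroup $W'\subset W$ and every complex representation $U$ of $W'$ with $\dim U\le n^2$, the averaging projector on $U$ is induced by an element of $\ell^{-a}\mathbb Z[W']$.

Take a normal series $1=W'_0\subset\dots\subset W'_k=W'$ with elementary abelian quotients. At most $n^2<\ell^{2k+2}$ nontrivial characters of $W'_j/W'_{j-1}$ occur in $U^{W'_{j-1}}$. Each is trivial on a fraction $1/\ell$ of the group. We can therefore choose $2k+2$ elements greedily so that each of these characters is nontrivial on one of them.

Lift these elements to $W_j'$, and let $x_j$ be the product of the sums $1+w+\dots+w^{\ell-1}$ over the lifts $w$. Then $x_j$ maps $U^{W'_{j-1}}$ into $U^{W'_j}$. So $x_k\cdots x_1$ maps $U$ into $U^{W'}$, on which it acts as $\ell^a$. It preserves the stable complement of $U^{W'}$, and hence kills it. This proves the claim.

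Let $W_i$ be the stabilizer of $i\in\{1,\dots,n\}$, and let $N_i\in\mathbb Q[W]$ be its averaging element. The sum $z=\sum_iN_i$ is central. By the claim, $\ell^az$ factors as

$$M\xrightarrow{(\ell^aN_i)_i}\bigoplus_iM^{W_i}\xrightarrow{\ \text{sum}\ }M.$$

The middle term is a permutation lattice.

On an irreducible constituent $\chi$ of $\mathbb C^n$, the element $z$ acts as $r_\chi/\chi(1)$, where $r_\chi=\sum_i\dim\chi^{W_i}$. Frobenius reciprocity gives $1\le r_\chi\le n^2$. So $r=\operatorname{lcm}(r_\chi)$ satisfies $v_\ell(r)\le2k+1$.

The projector $e_\chi$ onto the $\chi$-isotypic part of $M\otimes\mathbb C$ is $\chi(1)$ times the average of $\bar\chi(w)w$ over $w\in W$. The entries of this function of $w$ are matrix coefficients of $\bar\chi\otimes\mathbb C^n$. By the claim, the entries of $\ell^ae_\chi$ in a basis of $M$ are algebraic integers. Thus the rational endomorphism

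$$r\ell^az^{-1}=\sum_\chi\frac{r\chi(1)}{r_\chi}\,\ell^ae_\chi$$

preserves $M$. Composing it with $\ell^az$ shows that $e=r\ell^{2a}$ works. ∎

Write $B^*=\operatorname{Hom}(B,\bar K^*)$.

**Lemma 5.2.** *Consider a datum of rank $n$ in characteristic $0$. Let $B$ be an abelian $\ell$-group that is a quotient of $G$ by a subgroup normal in $\Pi$. Then $\ell^{13k^2}c_B=0$. Moreover, every element of $\ell$-power order in the image of $\Gamma$ in $\operatorname{Aut}(B^*)$ has order dividing $\ell^{3k}$.*

*Proof.* We may replace $\Pi$ by the subgroup of Lemma 2.4. Indeed, its index is prime to $\ell$, and its kernel still surjects onto $B$. Use the notation of (1), and put $Q=\Pi/A$ and $\bar G=G/A$. The group $\bar G$ embeds in $S_n$, so its exponent divides $\ell^k$.

For an open subgroup $Q'\subset Q$, Hilbert 90 embeds $H^1(Q',\bar K^*)$ in $\operatorname{Hom}(Q'\cap\bar G,\bar K^*)$. By Shapiro's lemma, $\ell^k$ therefore kills $H^1(Q,\operatorname{Hom}(P,\bar K^*))$ for every permutation lattice $P$. Lemma 5.1 gives $e\ell^k\eta=0$. So the class $\alpha\in H^2(Q,A)$ of $\Pi$ is killed by $\ell^{4k^2+7k+1}$.

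The class $c_B$ inflates to zero on $\Pi$. By the five-term exact sequence, its inflation to $Q$ is the image of $\alpha$ under a $Q$-homomorphism $A\to B$. By the same sequence for $Q\to\Gamma$, the kernel of $H^2(\Gamma,B)\to H^2(Q,B)$ is a quotient of $\operatorname{Hom}(\bar G,B)^\Gamma$, and so is killed by $\ell^k$. The first assertion follows, since $4k^2+8k+1\le13k^2$.

For the second assertion, $B^*$ is a submodule of $G^*$, and there is an exact sequence $0\to\bar G^*\to G^*\to A^*$. Let $\pi\in\Pi$ topologically generate a pro-$\ell$ group. Then $\pi^{\ell^k}$ stabilizes each line of the frame. It acts trivially on $A^*$, which is generated by the coordinate characters. It acts on $\bar G^*$ through the cyclotomic character modulo $\ell^k$. Hence $\rho=\pi^{\ell^{2k}}$ is trivial on both $A^*$ and $\bar G^*$. On $G^*$ we get $(\rho-1)^2=0$ and $\ell^k(\rho-1)=0$. Therefore $\rho^{\ell^k}$ acts trivially on $G^*$. ∎

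**Lemma 5.3.** *Let $K$ be a number field, $B$ a finite $\ell$-primary $\Gamma$-module, and $c\in H^2(K,B)$ a class killed by $\ell^a$, with $a\geq1$. Let $F$ be the splitting field of $B^*$. Suppose that the elements of $\ell$-power order in $\Delta=\operatorname{Gal}(F/K)$ have order dividing $\ell^b$. Then an extension of degree $\ell^{2a+b}$ kills $c$.*

*Proof.* The localization $c_v$ is zero for almost all places $v$. Let $v$ be a finite place with $c_v\ne0$. Let $E_0\subset E_1$ be the unramified extensions of $K_v$ of degrees $\ell^b$ and $\ell^{a+b}$. The field $FK_v\cap E_1$ is cyclic over $K_v$ of degree dividing $\ell^b$, so it lies in $E_0$. Hence $H^0(E_1,B^*)=H^0(E_0,B^*)$.

For $\chi$ in this group, the class $\chi\cup c\in\operatorname{Br}(E_0)$ is killed by $\ell^a$, and so vanishes over $E_1$. By local duality, $c$ vanishes over $E_1$.

By weak approximation and Krasner's lemma, there is an extension of $K$ of degree $\ell^{a+b}$ with these completions. If $\ell=2$, we also take it totally imaginary. Replace $K$ by this extension, and change $F$ and $\Delta$ accordingly. Now $c$ lies in the group $\text{Ш}^2(K,B)$ of everywhere locally trivial classes.

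Choose $L/K$ of degree $\ell^a$, totally split at the finite places ramified in $F$, and totally ramified at some other finite place. Then $L$ and $F$ are linearly disjoint.

Let $y\in\text{Ш}^1(L,B^*)$. By Chebotarev's theorem, $y$ vanishes over $FL$. So it comes from a class $x\in H^1(\Delta,B^*)$, and $x$ vanishes on every decomposition group of $FL/L$. These groups include all cyclic subgroups of $\Delta$, and also the decomposition groups of $F/K$ at the ramified places. Hence $x\in\text{Ш}^1(K,B^*)$. The Poitou–Tate pairings satisfy

$$\langle c_L,y\rangle=\langle c_L,x_L\rangle=\ell^a\langle c,x\rangle=0.$$

Since the pairing is perfect, $c_L=0$. ∎

**Proposition 5.4.** *A datum of rank $n$ over a number field has a splitting of degree dividing*

$$\prod_{\ell\le n,\ \ell\mid|G|}\ell^{58k_\ell^3}.$$

*Proof.* Pass to a minimal supplement, so that $G$ is nilpotent and involves only primes $\le n$. By Lemma 2.4, $G_\ell$ has derived length at most $k+1\le2k$. By Lemmas 5.2 and 5.3, passing to an open subgroup of degree $\ell^{26k^2+3k}$ replaces $G_\ell$ by its commutator subgroup. Repeat this until the kernel is trivial. ∎

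### 5.2. Few primes occur

By part (2) of Theorem A, we may assume that $n$ is large. Put $y=\sqrt{n\log n}$. All implied constants below are absolute. We use repeatedly that an integer at most $n^C$ has at most $2C$ prime factors exceeding $\sqrt n$.

**Lemma 5.5.** *There is a set $\mathcal E$ of primes, containing all primes $\le y$ and satisfying $\sum_{\ell\in\mathcal E}\log\ell=O(y)$, with the following property. If $H$ is a primitive group of degree $m\le n$ not containing $A_m$, then $|H|$ has $O(1)$ prime factors outside $\mathcal E$.*

*Proof.* Start with the primes $\le y$, which contribute $O(y)$ by Chebyshev's estimate. By the O'Nan–Scott theorem [DM, Ch. 4] and the classification of finite simple groups, one of the following holds.

- $H\subset S_a\wr S_t$, with $m=a^t$ and $t\ge2$. Then all prime factors of $|H|$ are at most $y$.
- $H\subset S^t.(\operatorname{Out}S\times S_t)$, with $S$ nonabelian simple and $m=|S|^{t-1}$. Then $t\le y$. Since $S$ is $2$-generated, $|\operatorname{Aut}S|\le|S|^2\le n^2$. So $O(1)$ prime factors exceed $y$.
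- $H$ is almost simple with sporadic or alternating socle. Apart from finitely many groups, the socle is $A_a$ with $\binom a2\le m$ [DM, §5.2]. So all prime factors are at most $y$.
- $H\subset\mathrm{AGL}_r(q)$ with $m=q^r$, or $H$ is almost simple with socle $S$ of Lie type of rank $r$ over $\mathbb F_q$.

In the last case, the orders and minimal degrees of these groups [KL, Ch. 5] give $m\ge q^{c_1r}$ and $|\operatorname{Aut}S|,\,|\mathrm{AGL}_r(q)|\le q^{c_2r^2}$, with absolute constants $c_1,c_2>0$.

If $q>n^{1/3}$, then $r$ is bounded and $|H|\le n^{O(1)}$, which suffices. If $q\le n^{1/3}$, then $H$ lies in one of $O(n^{1/3}\log n)$ groups, each of order $\exp(O(\log^2n))$. Add all prime factors of their orders to $\mathcal E$. This adds $O(n^{1/3}\log^3n)=O(y)$ to the sum. ∎

Call a prime *large* if it is not in $\mathcal E$. For $t\le n$, let $\beta(t)$ be the least integer such that every datum of rank $t$ over a number field has a splitting whose degree has at most $\beta(t)$ distinct large prime factors.

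**Lemma 5.6.** *We have $\beta(t)\le\lambda t/y$ for an absolute constant $\lambda$.*

*Proof.* Take $\lambda\ge12$ larger than the bound $O(1)$ of Lemma 5.5. If $t\le y$, then $\beta(t)=0$ by Proposition 5.4. For $t>y$ we use induction, and apply Proposition 3.1 to a minimal supplement.

Case (a) requires at most one large prime, and case (b) follows by addition. Case (d) requires at most $6+\beta(t/2)\le\lambda t/y$ large primes.

In case (c) with $m\le y$, the order of $H$ has no large prime factor. So we need at most $m\beta(d)\le\lambda t/y$ large primes.

In case (c) with $m>y$, we have $d<n/y=y/\log n$. Hence $\beta(d)=0$ and $m>2d+1$. If $H\not\supset A_m$, we stabilize all blocks and split them, and Lemma 5.5 gives the bound.

If $H\supset A_m$, use the alternating procedure. The degree of step 1 divides a product of $p$ integers $\le n$. It therefore has at most $p\le3d\le3t/y$ large prime factors. Steps 2 and 4 require none. In step 3, apply Lemma 3.2 with the $\Sigma_i$ minimal supplements. This gives a supplement whose kernel involves only primes $\le d$. By Proposition 5.4, it has a splitting whose degree has no large prime factor. ∎

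Now let $\Pi$ be minimal of rank $n$ over a number field. By Lemma 2.2, every prime dividing $|G|$ divides the degree of every splitting. So at most $\lambda n/y$ large primes divide $|G|$. Proposition 5.4 gives

$$\log\delta(\Pi)\le58\sum_{\ell\mid|G|}k_\ell^3\log\ell.$$

The primes $\ell\le n^{1/4}$ contribute $O(n^{1/4}\log^3n)$. For all other primes $k_\ell\le3$. Those in $\mathcal E$ contribute $O(y)$, and the large ones contribute $O((n/y)\log n)=O(y)$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

In this section the characteristic is $0$. We first realize every datum geometrically, and then construct data of large index.

### 6.1. Realizing data

**Proposition 6.1.** *Let $(\Pi,V)$ be a datum of rank $n\ge2$ over $K$, and let $\bar G$ be the image of $G$ in $\mathrm{PGL}(V)$. There is an endomorphism of $\mathbb P(V)$ of degree at least $2$, with automorphism group $\bar G$ and field of moduli $K$, such that $\Pi$ splits over each of its fields of definition. There is also a smooth hypersurface with these properties.*

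*Proof.* Put $s=n^2+1$, and choose $D\ge2s|G|$ with $D\equiv1\pmod{|G|}$. Let $\mathcal V=(\operatorname{Sym}^DV^*\otimes V)^G$.

Forms of degree $D$ take arbitrary prescribed values at representatives of any $D+1$ distinct points of $\mathbb P(V)$. By averaging over $G$, the values of an element of $\mathcal V$ at up to $2s$ points in distinct $\bar G$-orbits can be prescribed independently. The only condition is the following: if the stabilizer $G_x$ acts on the line $x$ by the character $\chi$, then the value at $x$ lies in the eigenspace $V_{\chi^D}=V_\chi$ of $G_x$.

The points with given $G_x$ and $\chi$ form a set of dimension less than $\dim V_\chi$. Vanishing at one of them imposes $\dim V_\chi$ linear conditions. So a general $\varphi\in\mathcal V$ has no base points, and defines an endomorphism commuting with $\bar G$.

Let $h\in\mathrm{PGL}(V)\setminus\bar G$. For general points $x_1,\dots,x_s$, the $2s$ points $x_i,hx_i$ lie in distinct free $\bar G$-orbits. The conditions $\varphi(hx_i)=h\varphi(x_i)$ therefore have codimension $s(n-1)>\dim\mathrm{PGL}(V)$. Letting $h$ vary, we see that a general $\varphi$ has automorphism group exactly $\bar G$.

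The group $\Pi$ acts on $\mathcal V$ through $\Gamma$, so $\mathcal V^\Pi$ is a $K$-form of $\mathcal V$ and is Zariski dense. Choose a general $\varphi\in\mathcal V^\Pi$. Its field of moduli is $K$.

A model of $\varphi$ over $L$ gives an action of $\Gamma_L$ on $\mathbb P(V)$ that preserves $\varphi$ and has Zariski dense fixed points. Any element of $\Pi$ above $\sigma\in\Gamma_L$ differs from the action of $\sigma$ by an element of $\operatorname{Aut}(\varphi)=\bar G$. Choose a $\Gamma_L$-fixed point $x$ with trivial stabilizer in $\bar G$. Its stabilizer in the preimage of $\Gamma_L$ surjects onto $\Gamma_L$ and has scalar kernel. It is thus a datum of rank $1$ on the line $x$, and it splits over $L$ by Lemma 2.3.

For hypersurfaces, take $D\ge2s|G|$ divisible by $|G|$, and use $\mathcal V=(\operatorname{Sym}^DV^*)^G$. This linear system has no base points, so its general member is smooth by Bertini's theorem. If $h\notin\bar G$ preserves the hypersurface, then the vectors of values at $(x_i)$ and at $(hx_i)$ are proportional. This condition has codimension $s-1>\dim\mathrm{PGL}(V)$. The rest of the proof is the same. ∎

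**Lemma 6.2.** *Let $E$ be an étale $K$-algebra of degree $n$, and let $X$ be a torsor under a torus $T'$ isogenous to $T=R_{E/K}\mathbb G_m$. There is a datum of rank $n$ whose index is divisible by $\operatorname{ind}(X)$.*

*Proof.* Let $T$ act on $X$ through an isogeny $T\to T'$. The stabilizer of a point of $X(\bar K)$ in $T(\bar K)\rtimes\Gamma$ is a datum on $E\otimes\bar K$. Since $H^1(L,T)=0$, a splitting over $L$ gives an $L$-point of $X$, as in Lemma 2.1. ∎

It remains to construct such torsors with large index.

### 6.2. Proof of B(2)

Write $g(n)=q_1\cdots q_r$, where the $q_i$ are pairwise coprime prime powers with $\sum q_i\le n$. Choose a cyclic extension $E_i/\mathbb Q$ of degree $q_i$, and a prime number $b_i$ inert in $E_i$. The torsor $N_{E_i/\mathbb Q}(z)=b_i$ under the norm one torus has order $q_i$, as one sees from the $b_i$-adic valuation.

The product of these torsors has order $g(n)$, so its index is divisible by $g(n)$. After taking its product with a split torus, Lemma 6.2 applies with $E=\prod E_i\times\mathbb Q^{\,n-\sum q_i}$. Now apply Proposition 6.1. ∎

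### 6.3. Proof of B(1)

**Lemma 6.3.** *Let $F'/F$ be cyclic of prime degree $\ell$, let $Z$ be a torsor under an $F$-torus, and let $b$ be an indeterminate. Let $Y$ be the torsor $N_{F'(b)/F(b)}(z)=b$. Then $\ell\cdot\operatorname{ind}(Z_{F'})$ divides $\operatorname{ind}(Y\times Z_{F(b)})$.*

*Proof.* It suffices to prove this after extending scalars to $F((b))$. Suppose that $Y\times Z$ has a point over a finite extension $\kappa((t))$ of $F((b))$. Its degree is $e[\kappa:F]$, where $e$ is the ramification index. The Lang–Nishimura lemma is not needed to see that $Z(\kappa)\ne\emptyset$: taking leading coefficients shows directly that $H^1(\kappa,T)\to H^1(\kappa((t)),T)$ is injective for every $\kappa$-torus $T$.

If $F'\subset\kappa$, then $\ell\cdot\operatorname{ind}(Z_{F'})$ divides $[\kappa:F]$.

Otherwise $b$ is a norm from an unramified extension of $\kappa((t))$ of degree $\ell$, so $\ell\mid e$. In this case $\operatorname{ind}(Z_{F'})$ divides $[\kappa F':F']=[\kappa:F]$. ∎

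Write $n=\sum a_j\ell^j$ in base $\ell$. Form a forest with $a_j$ complete rooted $\ell$-ary trees of height $j$, for each $j$. It has $n$ leaves and

$$s=\sum_j a_j\frac{\ell^j-1}{\ell-1}=v_\ell(n!)$$

internal vertices. List the internal vertices as $v_1,\dots,v_s$, with parents before children. Fix a cyclic order on the children of each $v_i$. Let $W$ be the group of automorphisms of the forest that fix the roots and respect these cyclic orders. Then $|W|=\ell^s$.

Let $\mathbf t$ be a set of indeterminates indexed by the leaves, and let $b_i$ be an indeterminate attached to $v_i$. The group $W$ permutes them. Let $W_j$ be the subgroup fixing all children of $v_1,\dots,v_j$. It fixes $v_1,\dots,v_j$, and also $v_{j+1}$ if $j<s$. We have $[W_{j-1}:W_j]=\ell$. Put

$$K_j=\mathbb Q(\mathbf t,b_{j+1},\dots,b_s)^{W_j}.$$

The $W_j$-equivariant system of equations

$$\prod_{u\text{ a child of }v_i}z_u=b_i\qquad(j<i\le s)$$

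descends to a torsor $X_j$ under a $K_j$-torus.

Put $F=\mathbb Q(\mathbf t,b_{j+1},\dots,b_s)^{W_{j-1}}$. Then $K_{j-1}=F(b_j)$, and $K_j/F$ is cyclic of degree $\ell$. Moreover $X_{j-1}=Y\times Z_{F(b_j)}$ as in Lemma 6.3, with $F'=K_j$ and $Z_{K_j}=X_j$. Hence $\ell\cdot\operatorname{ind}(X_j)$ divides $\operatorname{ind}(X_{j-1})$. It follows that $\ell^s$ divides $\operatorname{ind}(X_0)$.

Finally, $X_0\times\mathbb G_m^{\text{roots}}$ is a torsor under a torus whose rational character representation is

$$\mathbb Q^{\text{vertices}}-\mathbb Q^{\text{internal vertices}}=\mathbb Q^{\text{leaves}}.$$

So Lemma 6.2 applies, with $E$ the étale algebra defined by the leaves. Proposition 6.1 gives the required examples.

For $\ell=2$ we have $s=n-\sum a_j$ and $2^{\sum a_j}\le n+1$. Hence $2^s\ge2^n/(n+1)$. ∎

## 7. Proof of Theorem C

Let $K$ be the field of moduli and $G=\operatorname{Aut}(Y,\xi)$. The semilinear automorphisms of $(Y,\xi)$ form a profinite extension $\Pi$ of $\Gamma_K$ by $G$. By Weil descent, the models of $(Y,\xi)$ correspond to the splittings of $\Pi$.

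Let $x$ be a smooth closed point of $Y$. Its stabilizer $\Pi_x$ is open, and acts semilinearly on the cotangent space at $x$. Let $P\subset G_x$ be the subgroup acting trivially on this space. An element of $P$ of order invertible in $K$ acts trivially on the completed local ring, and hence on $Y$. So $P$ is trivial in characteristic $0$, and is a $p$-group in characteristic $p$.

The group $\Pi_x/P$ is a datum of rank $n$. Each of its splittings lifts to a splitting of $\Pi_x$ of the same degree, by the remark after Lemma 2.2. If $x$ is marked, then $\Pi_x=\Pi$, and (1) follows from the bounds proved for data.

For (2), the quotient $Y/G$ descends canonically to a $K$-variety $Y_0$ [DE, BV]. The degree of $\Pi_x$ equals the degree of the image of $x$ in $Y_0$. Hence $\operatorname{ind}(\Pi)$ divides $n!\operatorname{ind}(Y_0)$. It remains to show that $\operatorname{ind}(Y_0)$ divides $\chi_{\rm top}(Y)$.

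Stratify $Y_0$ by smooth irreducible $K$-subvarieties $U$ such that the reduced preimage of each $U_{\bar K}$ in $Y$ is a finite étale cover of constant degree. Then $\chi_{\rm top}(Y)$ is an integral combination of the numbers $\chi_{\rm top}(U_{\bar K})$.

Choose a smooth projective compactification of $U$ with normal crossing boundary. The number $\chi_{\rm top}(U_{\bar K})$ is the degree of the top Chern class of the logarithmic tangent bundle. By the moving lemma, this zero-cycle is equivalent to one supported on $U$. Its degree is therefore divisible by $\operatorname{ind}(Y_0)$. ∎
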